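\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,parskip,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\mathcal{D}}
\newcommand{\oD}{\bar{\mathcal{D}}}
\newcommand{\Db}{\bar{D}}
\newcommand{\Sb}{\bar{\Sigma}}
\newcommand{\pb}{\bar{\psi}}
\newcommand{\tb}{\bar{\theta}}
\newcommand{\sgb}{\bar{\sigma}}
\newcommand{\ad}{{\dot\alpha}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\dz}{d^4x\,d^4\theta\,}

\begin{document}

\begin{center}
{\LARGE \bf Superconformal Galileons\\[2mm] and Their Coupling to Supergravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{center}\textbf{Abstract}\end{center}
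\noindent
The five conformal Galileons describe a three-brane in $AdS_5$ and underlie several nonsingular cosmologies. The known off-shell $N=1$ extensions of the fourth Galileon lose its conformal symmetry and give the auxiliary field a kinetic term, and none has been written down for the fifth. We construct superspace actions for all five that are invariant under the full superconformal group $SU(2,2|1)$. The real Galileon is an exact truncation of these theories. About any of its solutions, the linearized equations are of second order for the scalars, of first order for the fermion and algebraic for the auxiliary field. A contraction gives an off-shell action for the supersymmetric quintic Galileon with an R-axion, for which there has so far been only evidence from scattering amplitudes. We then couple all five terms to $N=1$ supergravity so that the real sector is a Horndeski theory. Its cosmological and spherically symmetric solutions are exact solutions of the supergravity equations.

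\section{Introduction}

This paper has two aims. The first is to extend all five conformal Galileons to $N=1$ supersymmetry while keeping their conformal symmetry, and without adding modes to the linear perturbations of their solutions. The second is to couple the result to $N=1$ supergravity in such a way that the cosmological solutions of the bosonic theory survive exactly.

The conformal Galileons $\cL_1,\dots,\cL_5$ are the Lagrangians for one real scalar that realize $SO(4,2)$ nonlinearly and have second order field equations \cite{NRT}. They arise in the derivative expansion of a probe three-brane in $AdS_5$ \cite{dRT}, and a field redefinition maps them onto the five unexpanded DBI brane Lagrangians \cite{BIK,CST}. They can violate the Null Energy Condition, as in Galileon Genesis \cite{Genesis}. Since the branes of string theory are supersymmetric objects, it is natural to ask for their $N=1$ extension.

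Khoury, Lehners and Ovrut gave superfield versions of $\cL_2$, $\cL_3$ and $\cL_4$ \cite{KLO1}. Deen and Ovrut \cite{DO} added $\cL_1$, worked out the scalar components to all orders, and coupled $\cL_1$, $\cL_2$ and $\cL_3$ to supergravity. A supergravity version of the six-derivative term was given in \cite{DO2}. Three problems remain in these constructions. First, $\cL_5$ is missing. Second, the conformal symmetry is lost. A conformal sigma model must have a cone as its target, and a two-dimensional cone is flat, whereas the metric $(d\phi^2+d\chi^2)/\phi^4$ of \cite{DO} is curved. Third, the extension of $\cL_4$ contains $(\pa\phi)^2\,\pa F\cdot\pa F^*$. The auxiliary field therefore propagates on a rolling background, and in \cite{DO} it is eliminated only order by order in derivatives.

Several other results are close to ours. The superconformal version of $\cL_3$ is the anomaly action of Schwimmer and Theisen \cite{ST}; see also \cite{BEO}. Farakos, Germani and Kehagias found a supersymmetric quartic Galileon, without conformal symmetry, in which both scalars are Galileons \cite{FGK}. Kamimura and Onda obtained closed five-forms from a contraction of $SU(2,2|1)$ and proposed them as candidates for super-Galileons \cite{KO}. Elvang, Hadjiantonis, Jones and Paranjape showed that the quintic Galileon cannot be supersymmetrized if both scalars are Galileons. They gave evidence from amplitudes that it can be if the second scalar is an R-axion \cite{EHJP}. This conjecture is discussed further in \cite{RSW,EM}, but we know of no action that realizes it. Finally, Horndeski theory has been embedded in supergravity using constrained superfields, with supersymmetry realized nonlinearly \cite{YY}. In this paper supersymmetry is linear and off shell, and every Lagrangian is polynomial in derivatives.

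In Section 2 we review the conformal Galileons, written in terms of the Schouten tensor. In Section 3 we construct their supersymmetric extensions and prove the following, for arbitrary values of the five coefficients.
\begin{itemize}
\item[1)] The action is invariant under $SU(2,2|1)$.
\item[2)] Every solution of the conformal Galileon theory solves the full equations. About such a solution, the linearized equations are of second order for the scalars, of first order for the fermions and algebraic for the auxiliary fields.
\item[3)] The small field limit contains a supersymmetric quintic Galileon with an R-axion. This proves the conjecture of \cite{EHJP} for the Galileon decoupled from DBI.
\end{itemize}
In Section 4 we extend all five terms to old minimal supergravity and prove one further statement.
\begin{itemize}
\item[4)] When the fermions, the axion and the auxiliary fields of the Galileon and gravity multiplets vanish, the action is exactly that of a Horndeski theory. All Friedmann--Robertson--Walker (FRW) and spherically symmetric solutions of this theory solve the full supergravity equations.
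\end{itemize}
No derivative expansion is used. The new ingredient is a pair of covariant superspace Lagrangians for $\cL_4$ and $\cL_5$ whose terms of lowest order in the fields are total derivatives. Statements 2) and 3) then follow by counting derivatives. Three computations are given in the Appendices.

These results have limits. Statement 2) concerns linear perturbations. The full nonlinear equations of the two scalars are not of second order, and for the cubic Galileon this is known to be unavoidable \cite{KLO2}. The potential $\cL_1$ requires one additional chiral multiplet, which has a positive kinetic term only when the potential is positive. We also do not prove an analogue of 2) for all of the perturbations in supergravity.

We use the spinor notation of \cite{WB} and the superspace geometry of \cite{BK}, in the form summarized in \cite{ButterK}. The metric is mostly plus and the $AdS_5$ mass scale is set to one. The sign of $\epsilon^{abcd}$ is fixed by
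\be
\sigma^a\sgb^b\sigma^c-\sigma^c\sgb^b\sigma^a=2i\epsilon^{abcd}\sigma_d \ .
\label{eps}
\ee

\section{Conformal Galileons and the Schouten Tensor}

Let $\vp$ be a real scalar on a spacetime with metric $g$. It is related to the fields of \cite{DO} by $\vp=-\hat\pi=-\ln\phi$. We write $\vp_a=\nabla_a\vp$, $\vp_{ab}=\nabla_a\nabla_b\vp$ and $X=\vp^a\vp_a$. The Schouten tensor of $g$ is $P_{ab}=\frac12(\cR_{ab}-\frac16\cR g_{ab})$. That of $\tilde g=e^{2\vp}g$ is $P_{ab}+A_{ab}$, where
\be
A_{ab}=-\vp_{ab}+\vp_a\vp_b-\tfrac12Xg_{ab} \ .
\label{A}
\ee
For four matrices we define
\be
\langle M_1M_2M_3M_4\rangle=\delta^{abcd}_{pqrs}\,M_{1a}{}^pM_{2b}{}^qM_{3c}{}^rM_{4d}{}^s \ ,
\qquad \delta^{abcd}_{pqrs}=-\epsilon^{abcd}\epsilon_{pqrs} \ .
\ee
The bracket is symmetric, so its arguments can be treated as commuting variables. We also allow the argument $\bR_{ab}{}^{pq}=\frac14\cR_{ab}{}^{pq}$, which takes up two places. With this normalization, $\bR=Pg+(\text{Weyl tensor})/4$ inside the bracket, and $\langle\bR g^2\rangle=\cR$. Note that $\langle A^ng^{4-n}\rangle=n!\,(4-n)!\,s_n(A)$, where $s_n$ is the $n$-th elementary symmetric polynomial of the eigenvalues.

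In flat space the conformal Galileons can be written as \cite{NRT,GHJT}
\begin{gather}
\cL_1=-\tfrac14e^{4\vp} \ , \qquad \cL_2=-\tfrac12e^{2\vp}X \ , \qquad \cL_3=-\tfrac12X\Box\vp-\tfrac14X^2 \ , \nn\\
\cL_4=\tfrac12e^{-2\vp}\langle A^3g\rangle \ , \qquad \cL_5=-\tfrac14e^{-4\vp}\langle A^4\rangle \ .
\label{gal}
\end{gather}
Up to total derivatives, the first four are the Lagrangians that are supersymmetrized in \cite{DO}. For $i=2,\dots,5$ the Euler--Lagrange expressions are
\be
\frac{\delta}{\delta\vp}\int d^4x\,\cL_i=(-1)^{i-1}(i-1)!\;e^{(6-2i)\vp}\,s_{i-1}(A) \ .
\label{galeom}
\ee
The general theory is $\sum_{i=1}^5c_i\cL_i$, with real constants $c_i$.

\section{Superconformal Galileons}

We embed $\vp$ in a dimensionless chiral superfield
\be
\Sigma=v+iu=(\vp+i\chi)(y)+\sqrt2\,\theta\lambda(y)+\theta\theta F(y) \ , \qquad y^a=x^a+i\theta\sigma^a\tb \ ,
\ee
where $v$ and $u$ are real superfields. The field $\chi$ is the R-axion.

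The analogue of $g\to\tilde g$ is the super-Weyl transformation \cite{HT}. We state it for a general background of old minimal supergravity, with derivatives $\D_A$, torsion superfields $R$ and $G_a$, and measure $E$. Define $\psi_\alpha=\D_\alpha\Sigma$ and $\pb_\ad=\oD_\ad\Sb$. Then \cite{BK,ButterK}
\begin{align}
\tilde\D_\alpha&=e^{\Sigma/2-\Sb}\big(\D_\alpha-\psi^\beta M_{\alpha\beta}\big) \ , & \tilde E&=e^{2v}E \ , \nn\\
\tilde R&=-\tfrac14e^{-2\Sigma}(\oD^2-4R)e^{\Sb} \ , & \tilde G_a&=e^{-v}(G_a+U_a) \ ,
\label{weyl}
\end{align}
where $M_{\alpha\beta}$ are the Lorentz generators and
\be
U_a=2\D_au-\tfrac14\sgb_a^{\ad\alpha}\psi_\alpha\pb_\ad \ .
\label{U}
\ee
In this section the background is flat, so that $\D_A=D_A$, $E=1$ and $R=G_a=0$.

A superconformal transformation changes the flat derivatives by a super-Weyl transformation and a Lorentz rotation \cite{BK}. We let it act so that $e^\Sigma$ is a chiral primary of dimension one. That is,
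\be
\delta\Sigma=\xi\Sigma+\Lambda \ , \qquad \Lambda=c+\theta\zeta+k_ay^a \ ,
\label{sc}
\ee
where $\xi$ is the conformal Killing supervector, $c$ is complex, $\zeta$ is a spinor and $k_a$ is real. The shift $\Lambda$ compensates the super-Weyl transformation. On the geometry \eqref{weyl}, therefore, the group acts only by coordinate changes and local Lorentz rotations. It follows that $\int\dz\tilde E\,\cK$ is superconformal whenever $\cK$ is a scalar built from $\tilde R$, $\tilde G_a$ and $\tilde\D_A$.

We call a configuration with $\chi=\lambda=F=0$ a \emph{Galileon configuration}. On such a configuration, let $\simeq$ denote the term of lowest order in $\theta$ and $\tb$. Then
\be
\psi_\alpha\simeq2i(\sigma^a\tb)_\alpha\vp_a \ , \quad \psi^2\simeq-4\tb\tb X \ , \quad \Db^2\Sb\simeq-4\theta\theta\,\Box\vp \ , \quad \pa_au\simeq\theta\sigma^b\tb\,\vp_{ab} \ .
\label{lead1}
\ee
The second term of \eqref{U} becomes $\theta\sigma^b\sgb_a\sigma^c\tb\,\vp_b\vp_c=\theta\sigma^b\tb\,(X\eta_{ab}-2\vp_a\vp_b)$. Adding the first term, we find
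\be
U_a\simeq-2\theta\sigma^b\tb\,A_{ab} \ , \qquad D_\alpha U_a\simeq-2(\sigma^b\tb)_\alpha A_{ab} \ , \qquad \Db_\ad U_a\simeq-2(\theta\sigma^b)_\ad A_{ab} \ .
\label{lead2}
\ee

\subsection{$\cL_2$}

The second Galileon is extended by the supervolume,
\be
S_2=\frac12\int\dz e^{\Sigma+\Sb} \ .
\label{S2}
\ee
Its bosonic Lagrangian is $\frac12e^{2\vp}\big(-X-(\pa\chi)^2+|F|^2\big)$, which reduces to $\cL_2$ on Galileon configurations.

\subsection{$\cL_3$}

The third Galileon is a Wess--Zumino term. Its extension is the flat space anomaly action of \cite{ST}, which we write as
\be
S_3=-\frac1{64}\int\dz\big(\psi^2\Db^2\Sb+\pb^2D^2\Sigma+\psi^2\pb^2\big) \ .
\label{S3}
\ee
We show in Appendix B that, for an arbitrary chiral variation,
\be
\delta S_3=\frac14\int\dz\tilde E\,(\delta\Sigma+\delta\Sb)\big(\tilde G^a\tilde G_a+2|\tilde R|^2\big) \ .
\label{dS3}
\ee
The right-hand side is superconformal. Hence the change of $S_3$ under \eqref{sc} has vanishing Euler--Lagrange expression, and is a boundary term.

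It follows at once from \eqref{lead1} that $S_3$ reduces to $\cL_3$. The complete bosonic Lagrangian is also short. Using $\Db^2\psi^2=16(\pa\Sigma)^2$ and setting $z=\vp+i\chi$, it is
\be
-\tfrac14\Big[\big((\pa z)^2\Box\bar z+2\bar F\,\pa z\cdot\pa F+{\rm c.c.}\big)+|(\pa z)^2|^2-2|F|^2\pa z\cdot\pa\bar z+|F|^4\Big] \ . \nn
\ee
After integration by parts this becomes
\be
\cL_3-A^{ab}\pa_a\chi\pa_b\chi-\tfrac12A^a{}_a|F|^2-\tfrac i2\,\pa^a\chi\,(\bar F\pa_aF-F\pa_a\bar F)-\tfrac14\big((\pa\chi)^2-|F|^2\big)^2 \ .
\label{L3comp}
\ee
The couplings to $\vp$ have assembled into $A_{ab}$, as conformal invariance requires.

\subsection{$\cL_4$ and $\cL_5$}

Define
\be
V_a=e^{-v}U_a \ , \qquad \rho_{a\alpha}=\tilde\D_\alpha V_a \ , \qquad \bar\rho_{a\ad}=\tilde{\oD}_\ad V_a \ , \qquad
\cP_{ab}=\tfrac18\,\sgb_{(a}^{\ad\alpha}\,[\tilde\D_\alpha,\tilde{\oD}_\ad]\,V_{b)} \ ,
\label{blocks}
\ee
and the two real scalars
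\be
\cK_4=i\epsilon^{abcd}\,V_a\,(\rho_b\sigma_d\bar\rho_c) \ , \qquad
\cK_5=i\epsilon^{abcd}\,V_a\,(\rho_b\sigma^e\bar\rho_c)\,\cP_{de} \ .
\label{K}
\ee
Our actions for the last two Galileons are
\be
S_4=\frac18\int\dz\tilde E\,\cK_4 \ , \qquad S_5=-\frac1{16}\int\dz\tilde E\,\cK_5 \ .
\label{S45}
\ee
In flat superspace $V_a=\tilde G_a$. Both actions are therefore superconformal.

We now evaluate them on a Galileon configuration. By \eqref{lead2}, $U_a$ is of second order in the Grassmann coordinates. Terms in which the Weyl factors or the connection in \eqref{weyl} produce $\psi\,U$ are thus of higher order, and
\be
V_a\simeq e^{-\vp}U_a \ , \qquad \rho_{a\alpha}\simeq e^{-3\vp/2}D_\alpha U_a \ , \qquad \cP_{ab}\simeq e^{-2\vp}A_{ab} \ .
\label{lead3}
\ee
The product $V\rho\bar\rho$ is already of fourth order, so only these leading terms contribute. For any symmetric matrix $T_{de}$,
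\begin{align}
i\epsilon^{abcd}U_a(DU_b\,\sigma^e\Db U_c)\,T_{de}
&\simeq8i\,\epsilon^{abcd}A_{ap}A_{bq}A_{cr}T_{de}\,(\theta\sigma^p\tb)(\theta\sigma^r\sgb^e\sigma^q\tb) \nn\\
&=4\,\theta\theta\tb\tb\;\epsilon^{abcd}\epsilon^{reqp}A_{ap}A_{bq}A_{cr}T_{de} \nn\\
&=4\,\theta\theta\tb\tb\;\langle A^3T\rangle \ .
\label{key}
\end{align}
In the first line we used $\rho\sigma^e\bar\rho'=-\bar\rho'\sgb^e\rho$. In the second we used the antisymmetry in $q$ and $r$, equation \eqref{eps}, and $(\theta\sigma^p\tb)(\theta\sigma^s\tb)=-\frac12\theta\theta\tb\tb\,\eta^{ps}$. Take $T=\eta$ and $T=e^{-2\vp}A$ in turn, and include the factors of $e^{\vp}$ from \eqref{lead3} and $\tilde E$. Then $S_4$ and $S_5$ give exactly $\cL_4$ and $\cL_5$ in \eqref{gal}.

Many covariant expressions would have passed this test. The reason for choosing \eqref{K} is a second property. To first order in $\Sigma$, as identities between superfields,
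\be
V_a=2\pa_au \ , \qquad \rho_{a\alpha}=-i\pa_a\psi_\alpha \ , \qquad \bar\rho_{a\ad}=i\pa_a\pb_\ad \ , \qquad \cP_{ab}=-\pa_a\pa_bv \ .
\ee
The last equation follows from $[D_\alpha,\Db_\ad]u=2\pa_{\alpha\ad}v$. The cubic part of $\cK_4$ and the quartic part of $\cK_5$ are therefore
\be
\pa_a\Big[2i\epsilon^{abcd}\,u\;\pa_b\psi\,\sigma_d\,\pa_c\pb\Big] \qquad\text{and}\qquad
\pa_a\Big[-2i\epsilon^{abcd}\,u\;\pa_b\psi\,\sigma^e\pa_c\pb\;\pa_d\pa_ev\Big] \ .
\label{totder}
\ee
Both are total derivatives. Hence \emph{$S_4$ begins at fourth order in $\Sigma$, and $S_5$ at fifth order}. The bilinear in the first expression is the one that appears in the quartic Galileon of \cite{FGK}.

\subsection{$\cL_1$}

The superpotential $e^{3\Sigma}$ is superconformal and produces the potential $\cL_1$. However, it is a source for $F$, which then feeds back into the higher Galileons. The same difficulty is met in \cite{DO}. We avoid it by introducing a second chiral primary $\Xi$ of dimension one, with
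\be
S_1=\int\dz\,\Xi\bar\Xi+\frac12\Big(\int d^4x\,d^2\theta\;\Xi\,e^{2\Sigma}+{\rm h.c.}\Big) \ .
\label{S1}
\ee
This is superconformal because the superpotential has dimension three. The auxiliary field $F_\Xi$ appears only in $S_1$, and algebraically. When the other components of $\Xi$ vanish, the Lagrangian is $|F_\Xi|^2+\frac12(F_\Xi e^{2z}+{\rm c.c.})$. Eliminating $F_\Xi$ gives $-\frac14e^{4\vp}=\cL_1$. From now on, a Galileon configuration has $F_\Xi=-\frac12e^{2\vp}$ and all other components of $\Xi$ equal to zero.

The complete action is
\be
S^{\rm SUSY}=\sum_{i=1}^5c_iS_i \ .
\label{total}
\ee
Each term is superconformal, which proves statement 1). If $c_1=0$, the multiplet $\Xi$ is absent. Otherwise its kinetic term has the sign of $c_1$.\footnote{In rigid two-derivative supersymmetry, a positive K\"ahler metric always gives a non-negative potential. This also applies to the potential $\bar c_1^{\,2}\phi^4|\pa W/\pa A|^2/\bar c_2$ derived in \cite{DO}, which cannot be made negative when $\bar c_2>0$.}

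\subsection{The $\chi$, $\lambda$ and $F$-Field Equations}

We now prove statement 2). Besides conformal invariance, the action \eqref{total} has two symmetries that we need.

The first is the $U(1)$ that rotates $\theta$ with $\Sigma$ neutral and $\Xi$ of charge two. Under it $\lambda$, $F$ and the scalar in $\Xi$ are charged, while $\vp$, $\chi$ and $F_\Xi$ are neutral.

The second is parity, which exchanges $\Sigma$ with $\Sb$, so that $\chi$ is a pseudoscalar. It is manifest for $S_1$, $S_2$ and $S_3$. In \eqref{K}, $V_a$ is an axial vector and $\cP_{ab}$ is a true tensor. The combination $\rho_b\sigma^e\bar\rho_c-\rho_c\sigma^e\bar\rho_b$ is the Majorana vector bilinear, and is also a true tensor. Contraction with $\epsilon^{abcd}$ therefore gives a true scalar.

Assign the weight $1$ to $\pa_a$ and $-\frac12$ to $\theta$. The component fields then have weights
\be
w_\vp=w_\chi=0 \ , \qquad w_\lambda=\tfrac12 \ , \qquad w_F=1 \ .
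\ee
For $i=2,\dots,5$, the component Lagrangian of $S_i$ has two properties.
\begin{itemize}
\item[a)] Every term has weight $2i-2$.
\item[b)] Up to a total derivative, every term in its expansion in fields contains at least $i$ fields.
\end{itemize}
Both are evident for $i=2,3$. For $i=4,5$, property a) holds because $V$, $\rho$ and $\cP$ have weights $1$, $\frac32$ and $2$, and $d^4\theta$ has weight $2$. Property b) is \eqref{totder}. It follows that the Euler--Lagrange expression $\mathcal E_Y$ of $S_i$, for a component field $Y$, has weight $2i-2-w_Y$ and contains at least $i-1$ fields in each term.

The conformal group acts on chiral superspace by a conformal map of $y$ and a $y$-dependent linear map of $\theta$. It therefore shifts $\vp$, while $\chi$, $\lambda$ and $F$ transform linearly as primary fields. In particular, it preserves the set of Galileon configurations and the order of each linearized equation. Given any point $x_0$, we can use a dilatation and a special conformal transformation to set
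\be
\vp(x_0)=0 \ , \qquad \vp_a(x_0)=0 \ .
\label{frame}
\ee
In this frame, every factor of $\vp$ that survives at $x_0$ carries at least two derivatives.

Consider first the equations on a Galileon configuration. Those of the charged fields and the fermions vanish by symmetry. The expression $\mathcal E_\chi$ has weight $2i-2$ and at least $i-1$ factors of $\vp$. At $x_0$, each factor must then carry exactly two derivatives. Thus $\mathcal E_\chi$ is a Lorentz invariant polynomial in the single symmetric matrix $\vp_{ab}$. Such a polynomial is a function of traces and is even under parity. Since $\mathcal E_\chi$ is odd, it vanishes. The term $S_1$ contributes $\mathcal E_\chi\propto{\rm Im}\,(F_\Xi e^{2z})=0$. The only equation left is that of $\vp$, which is obtained by varying $\sum c_i\cL_i$. Every solution of the conformal Galileon theory is therefore an exact solution of \eqref{total}.

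Now linearize about such a solution. Because $\mathcal E_\chi$ vanishes for every $\vp$, the perturbations of $\vp$ and $\chi$ do not mix. The $U(1)$ prevents either from mixing with $F$. Consider the operator in $\mathcal E_Y$ that acts on the perturbation of a field $Y'$. It has weight $2i-2-w_Y-w_{Y'}$. It contains at least $i-2$ background factors, and at $x_0$ these use up a weight of at least $2i-4$. Hence
\be
\text{order of the operator}\;\le\;2-w_Y-w_{Y'} \ .
\label{order}
\ee
The bound is $2$ for $\delta\vp$ and for $\chi$, $1$ for $\lambda$, and $0$ for $F$. Since $x_0$ is arbitrary, it holds everywhere. The term $S_1$ adds the standard kinetic terms for $\Xi$, together with couplings that contain no derivatives. This completes the proof of statement 2).

The argument also determines the form of the highest derivative terms. When the bound \eqref{order} is saturated, the coefficient is a homogeneous polynomial of degree $i-2$ in $\vp_{ab}(x_0)$. In a general conformal frame, it is the same polynomial in $-\hat A_{ab}$, where $\hat A=e^{-2\vp}A$. For example, the terms quadratic in $F$ are
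\be
\tfrac12e^{2\vp}Z_F(\hat A)\,|F|^2 \ , \qquad Z_F=c_2-c_3\,{\rm tr}\hat A+c_4\,p_2(\hat A)+c_5\,p_3(\hat A) \ ,
\ee
where $p_n$ is homogeneous of degree $n$, and the first two terms are read off from \eqref{S2} and \eqref{L3comp}. The field $F$ is eliminated algebraically wherever $Z_F\neq0$. At $\hat A=0$, all of the kinetic matrices of the $\Sigma$ multiplet reduce to those of $c_2S_2$. For $c_2>0$, they are therefore of the correct sign, and the equations are hyperbolic, whenever $\hat A$ is small enough in some Lorentz frame. For larger $\hat A$ the bound \eqref{order} still holds, but the signs depend on the background and must be examined case by case.

\subsection{The Galileon Limit}

Property b) allows us to define, for $i=2,\dots,5$,
\be
S_i^{\rm Gal}[\Sigma]=\lim_{\varepsilon\to0}\,\varepsilon^{-i}\,S_i[\varepsilon\Sigma] \ ,
\ee
with boundary terms discarded. This is the term of degree $i$ in \eqref{S2}, \eqref{S3} or \eqref{S45}. It is a polynomial superspace action, with manifest $N=1$ supersymmetry.

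In \eqref{sc}, the term $\xi\Sigma$ preserves the degree in $\Sigma$, while $\Lambda$ lowers it by one. The part of degree $i-1$ of the identity $\delta S_i=0$ therefore states that $S_i^{\rm Gal}$ is invariant under
\be
\delta\Sigma=c+\theta\zeta+k_ay^a \ .
\ee
This is a Galileon shift of $\vp$, together with constant shifts of $\chi$ and $\lambda$. By \eqref{galeom}, the equation that $S_i^{\rm Gal}$ gives on Galileon configurations is $(i-1)!\,s_{i-1}(\vp_{ab})$. This is the ordinary Galileon of degree $i$. The proof of Section 3.5 also goes through, with the shifts used to reach \eqref{frame}.

In particular, $S_2^{\rm Gal}+c_5S_5^{\rm Gal}$ is an off-shell supersymmetric quintic Galileon with the symmetries proposed in \cite{EHJP}. This proves statement 3). It does not conflict with the no-go result of that paper, since $k_a$ is real and $\chi$ has only a constant shift.

\section{Extension of the Superconformal Galileons to $N=1$ Supergravity}

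We now allow the background in \eqref{weyl} to be dynamical. Its components are the vierbein, the gravitino, and the auxiliary fields $M\propto R|$ and $b_a\propto G_a|$. A Galileon configuration now means one in which the gravitino, $M$ and $b_a$ vanish as well, while $g$ and $\vp$ are arbitrary.

The definitions \eqref{U}, \eqref{blocks} and \eqref{K} make sense in curved superspace. We show in Appendix A that the leading terms \eqref{lead1}, \eqref{lead2} and \eqref{lead3} remain valid, with covariant derivatives, and that
\be
G_a\simeq-2\theta\sigma^b\tb\,P_{ab} \ .
\label{leadG}
\ee
The curved space versions of \eqref{S45} thus reduce to the minimally coupled $\cL_4$ and $\cL_5$. These have field equations of higher order, so curvature terms must be added, as for the covariant Galileons \cite{DEV,DDE,DGSZ}. We use
\begin{align}
\cL_4^{H}&=\tfrac12e^{-2\vp}\big\langle A^3g-3X\bR Ag-\tfrac34X^2\bR g^2\big\rangle \ , \nn\\
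\cL_5^{H}&=-\tfrac14e^{-4\vp}\big\langle A^4-6X\bR A^2-3X^2\bR Ag-\tfrac12X^3\bR g^2+\tfrac32X^2\bR^2\big\rangle \ .
\label{H45}
\end{align}
In Appendix C we prove that both give second order equations for $\vp$ and for the metric.

\subsection{The $N=1$ Supergravity Galileons}

The curvature terms in \eqref{H45} can be extended using products of four spinor superfields. For the terms containing $X^2$, we follow \cite{KLO3} and use
\be
\mathcal Q=\tfrac1{16}\psi^2\pb^2\simeq\theta\theta\tb\tb\,X^2 \ .
\ee
The two terms that are linear in $X$ need a different product. Let $Y_a$ and $Y'_a$ each be $U_a$ or $G_a$, and let $Y_{ab}$ and $Y'_{ab}$ be the corresponding matrix, $A_{ab}$ or $P_{ab}$. Define
\be
\mathcal N_{ab}{}^{cd}(Y,Y')=\tfrac1{16}\,{\rm Re}\,\big[\pb^2\,(\D Y_a)\,\sigma^{cd}\,(\D Y'_b)\big] \ ,
\ee
where $\sigma^{cd}=\frac14(\sigma^c\sgb^d-\sigma^d\sgb^c)$. From \eqref{lead2} and \eqref{leadG},
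\be
(\D Y_a)\sigma^{cd}(\D Y'_b)\simeq-4Y_{aq}Y'_{br}\;\tb\sgb^q\sigma^{cd}\sigma^r\tb
=-2\,\tb\tb\;Y_{aq}Y'_{br}\,{\rm tr}(\sigma^{cd}\sigma^r\sgb^q) \ .
\ee
The real part of the trace is $\eta^{cq}\eta^{dr}-\eta^{cr}\eta^{dq}$. Since $\pb^2\simeq-4\theta\theta X$, we obtain
\be
\mathcal N_{ab}{}^{cd}(Y,Y')\simeq\theta\theta\tb\tb\;X\,Y_a{}^{[c}\,Y'_b{}^{d]} \ .
\label{N}
\ee
Inside the bracket, $\mathcal N$ takes up two places and acts as $XYY'$.

In superfield expressions, we let $\bR$ denote the curvature superfield in $[\D_a,\D_b]$, normalized so that its lowest component is the tensor $\bR$ of Section 2. We also set $\mathcal X=\D^av\D_av$ and $\mathcal A_{ab}=e^{2v}\cP_{ab}$, whose lowest components are $X$ and $A_{ab}$. The five supergravity actions are
\begin{align}
S_1&=\int\dz E\;\Xi\bar\Xi+\frac12\Big(\int d^4x\,d^2\theta\,\mathcal E\;\Xi\,e^{2\Sigma}+{\rm h.c.}\Big) \ , \nn\\
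S_2&=\frac12\int\dz E\;e^{2v} \ , \nn\\
S_3&=-\frac1{64}\int\dz E\,\big(\psi^2\oD^2\Sb+\pb^2\D^2\Sigma+\psi^2\pb^2\big) \ , \label{sugra}\\
S_4&=\frac18\int\dz E\,\Big[e^{2v}\cK_4-e^{-2v}\big\langle12\,\mathcal N(G,U)\,g^2+3\,\mathcal Q\,\bR g^2\big\rangle\Big] \ , \nn\\
S_5&=-\frac1{16}\int\dz E\,\Big[e^{2v}\cK_5-e^{-4v}\big\langle24\,\mathcal N(U,U)\,\bR+\mathcal Q\,(12\,\bR\mathcal Ag+2\mathcal X\bR g^2-6\bR^2)\big\rangle\Big] \ , \nn
\end{align}
where $\mathcal E$ is the chiral density. The total action is
\be
S^{\rm SUGRA}=-3M_P^2\int\dz E+\sum_{i=1}^5c_iS_i \ .
\label{sugratotal}
\ee
It is locally supersymmetric by construction. In flat superspace $G_a=\bR=0$, and it reduces to the superconformal action \eqref{total}.

We now evaluate it on a Galileon configuration. The pure supergravity term gives $\frac12M_P^2\cR$. The action $S_2$ is the same functional of the geometry \eqref{weyl}, and gives $-\frac1{12}\sqrt{-\tilde g}\,\tilde\cR$. The action $S_1$ gives $\cL_1$ as before. Each term of $S_3$, $S_4$ and $S_5$ is a product of total order four in $\theta$ and $\tb$, and is given by \eqref{lead1}, \eqref{key} and \eqref{N}. For $S_4$ we also use $\langle PAg^2\rangle=\langle\bR Ag\rangle$, which holds because the Weyl tensor is traceless. The result is
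\be
\frac{\cL}{\sqrt{-g}}=\frac{M_P^2}2\cR+c_1\cL_1-\frac{c_2}2e^{2\vp}\Big(X+\frac{\cR}6\Big)+c_3\cL_3+c_4\cL_4^H+c_5\cL_5^H \ .
\label{horn}
\ee
By Appendix C, the field equations of \eqref{horn} are of second order. It is therefore a Horndeski theory \cite{Horn}.

\subsection{Exact Solutions}

Let $(g,\vp)$ solve the equations of \eqref{horn}, and consider the corresponding Galileon configuration. The supergravity equations for $g$, $\vp$ and $F_\Xi$ are then satisfied. Every term in \eqref{sugratotal} is invariant under the $U(1)$ of Section 3.5, under which $M$ is also charged. Hence the equations for $M$, $F$, the scalar in $\Xi$ and all of the fermions hold identically. Only the equations for $\chi$ and $b_a$ remain.

The action is also invariant under parity. For the new terms, note that $G_a$ and $U_a$ are both axial, and that parity maps the expression in square brackets in $\mathcal N$ to its complex conjugate. The expressions $\mathcal E_\chi$ and $\mathcal E_b^a$ are therefore a pseudoscalar and a pseudovector, built locally from $g$ and $\vp$.

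Suppose that each point is fixed by two isometries that preserve $\vp$ and act on the tangent space as reflections, with linearly independent spacelike normals. A pseudoscalar that is invariant under a reflection vanishes. A pseudovector that is invariant under a reflection is parallel to its normal, so invariance under both makes it vanish too. Thus $\mathcal E_\chi=\mathcal E_b^a=0$. We conclude that \emph{every solution of \eqref{horn} with two such reflections is an exact solution of the supergravity theory \eqref{sugratotal}}.

The condition holds for FRW solutions with any spatial curvature, and for spherically symmetric solutions, whether static or not. This proves statement 4). It holds as well for all configurations of the form
\be
ds^2=h_{mn}(t,z)\,dx^mdx^n+a_1(t,z)^2dx^2+a_2(t,z)^2dy^2 \ , \qquad \vp=\vp(t,z) \ ,
\ee
where $x^m=(t,z)$. These include the scalar plane waves on a flat FRW background and, after a rotation, each linear polarization of the gravitational waves. By superposition, the linear scalar and tensor perturbations of \eqref{horn} do not source $\chi$ or any of the vanishing auxiliary fields. They obey exactly the second order equations of the Horndeski theory.

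Two questions are left open. We have not shown that $\mathcal E_\chi$ and $\mathcal E_b^a$ vanish on backgrounds without these reflections. Nor have we shown that the perturbations of $\chi$, $b_a$, $M$, $F$ and the fermions are free of additional modes when gravity is dynamical. The argument of Section 3.5 does not apply to them, because the frame \eqref{frame} is no longer available.

\section*{Appendix A: Leading Terms in Curved Superspace}

On a Galileon configuration, $\D_aY|=\nabla_a(Y|)$ for any tensor superfield $Y$. In addition, $Y|=0$ whenever $Y$ is fermionic or carries $U(1)$ charge, since all such component fields vanish. For a scalar with $\cK|=0$, the standard reduction formula \cite{WB,BK} becomes
\be
\int\dz E\,\cK=\frac1{16}\int d^4x\sqrt{-g}\;\D^2\oD^2\cK\big| \ .
\label{red}
\ee

We say that $Y$ has order $n$ if all of its spinor derivatives of order less than $n$ have vanishing lowest component. Consider an $n$-th derivative of such a superfield, and interchange two neighboring spinor derivatives. Their anticommutator is a vector derivative or a Lorentz generator. Moving it to the left leaves terms with at most $n-2$ spinor derivatives on $Y$, and these vanish. The $n$-th derivatives are therefore antisymmetric, as in flat superspace. We record them in a homogeneous polynomial $Y_n(\theta,\tb)$ of degree $n$, and write $Y\simeq Y_n$. By the Leibniz rule, these polynomials multiply when superfields are multiplied. For a product of total order four, \eqref{red} is then the coefficient of $\theta\theta\tb\tb$. It remains to find the leading terms of the factors.

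Since $\oD_\ad\psi_\alpha=-2i\D_{\alpha\ad}\Sigma$ and $F=0$, the leading term of $\psi_\alpha$ is that in \eqref{lead1}. The expression for $\oD^2\Sb$ follows from $\D^2\oD^2\Sb|=16\Box\vp$, which holds when $M=b_a=0$; see Appendix B of \cite{DO}. Next, $[\D_\alpha,\oD_\ad]u=2\D_{\alpha\ad}v$ gives $u\simeq\theta\sigma^b\tb\,\vp_b$. To find $\D_au$, we must commute two spinor derivatives through $\D_a$. The commutators $[\D_\alpha,\D_a]$ and $[\oD_\ad,\D_a]$ contain only $R$, $\bar R$, $G_a$ and fermionic curvatures \cite{ButterK}. Each extra term thus contains an undifferentiated $R$, $\bar R$ or $G_a$, or a product of two fermionic superfields, and vanishes. Hence $\D_au\simeq\theta\sigma^b\tb\,\nabla_a\nabla_b\vp$. Equations \eqref{lead2} and \eqref{lead3} follow by the same algebra as in flat superspace.

Finally, $G_a$ has order two, and $\D^2G_a|=0$ because it is charged. The Bianchi identities express $[\D_\alpha,\oD_\ad]G_a|$ linearly in terms of the Riemann tensor \cite{WB}. Since it has two vector indices, it is a combination of $\cR_{ab}$ and $\cR g_{ab}$. The two coefficients can be read off from the super-Weyl transform of flat superspace. There $\tilde G_a=V_a$, and \eqref{lead2} and \eqref{lead3} show that its leading coefficient, with respect to $\tilde\D_\alpha$, is $-2e^{-2\vp}A_{ab}$. This is $-2$ times the Schouten tensor of $\tilde g$ in an orthonormal frame, which proves \eqref{leadG}.

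\section*{Appendix B: The Variation of $S_3$}

In flat superspace, \eqref{weyl} gives
\be
Q\equiv\tilde E\big(\tilde G^a\tilde G_a+2|\tilde R|^2\big)=-\tfrac12U^{\alpha\ad}U_{\alpha\ad}+\tfrac18(D^2\Sigma+\psi^2)(\Db^2\Sb+\pb^2) \ ,
\ee
where $U_{\alpha\ad}=2\pa_{\alpha\ad}u+\frac12\psi_\alpha\pb_\ad$. The quartic terms cancel, since $\psi^\alpha\pb^\ad\psi_\alpha\pb_\ad=\psi^2\pb^2$. Hence $Q=Q_2+Q_3$, with
\begin{align}
Q_2&=-(\pa\Sigma-\pa\Sb)^2+\tfrac18D^2\Sigma\,\Db^2\Sb \ , \nn\\
Q_3&=\tfrac i2\,\pa^{\alpha\ad}(\Sigma-\Sb)\,\psi_\alpha\pb_\ad+\tfrac18\big(\psi^2\Db^2\Sb+\pb^2D^2\Sigma\big)
=\tfrac18\Db_\ad(\psi^2\pb^\ad)+\tfrac18D^\alpha(\psi_\alpha\pb^2) \ .
\end{align}
The last step uses $\Db_\ad\psi_\alpha=-2i\pa_{\alpha\ad}\Sigma$ and its conjugate. Integrating $\Db^2$ by parts, we can write
\be
S_3=-\frac14\int\dz\Big[\Sb(\pa\Sigma)^2+\Sigma(\pa\Sb)^2+\tfrac1{16}\psi^2\pb^2\Big] \ .
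\ee

Now vary $\Sb$. The two cubic terms in the bracket give
\be
\int\dz\delta\Sb\,\big[(\pa\Sigma)^2-2\pa\Sigma\cdot\pa\Sb-2\Sigma\Box\Sb\big]=-\int\dz\delta\Sb\;Q_2 \ .
\ee
Here we added the antichiral term $\delta\Sb(\pa\Sb)^2$, whose integral vanishes, substituted $\Box\Sb=\frac1{16}D^2\Db^2\Sb$, and integrated $D^2$ by parts. The quartic term gives
\be
-\frac18\int\dz\delta\Sb\;\Db_\ad(\psi^2\pb^\ad)=-\int\dz\delta\Sb\;Q_3 \ ,
\ee
because the second term of $Q_3$ integrates to zero against $\delta\Sb$. Adding the complex conjugate, we obtain \eqref{dS3}.

\section*{Appendix C: Second Order Field Equations}

The mechanism is that of \cite{DDE,DGSZ}. We give a direct proof in the form needed for \eqref{H45}. Let $B_a{}^b=\vp_a{}^b$ and $N_a{}^b=\vp_a\vp^b$. Consider a Lagrangian $\sqrt{-g}\,\langle\ell\rangle$, where $\ell$ is a polynomial in $B$, $N$, $\bR$ and $g$, with coefficients that depend on $\vp$ and $X$. Subscripts on $\ell$ denote partial derivatives. We write $\sim$ for equality up to terms containing at most second derivatives of $\vp$ and $g$.

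A derivative whose index is antisymmetrized by the bracket never produces a third derivative when it acts once on an argument of $\ell$. This is because $\nabla_{[a}B_{b]}{}^c=\frac12\cR^c{}_{dab}\vp^d$ and $\nabla_{[a}\bR_{bc]}{}^{de}=0$, while $X$ and $N$ contain only first derivatives. Let $\Delta=\nabla_a\nabla^b$, with both indices inside the bracket. Then
\be
\Delta X\sim2\,\vp\cdot\nabla B \ , \qquad \Delta B\sim-\vp\cdot\nabla\bR \ , \qquad \Delta N\sim\Delta\bR\sim0 \ ,
\label{Delta}
\ee
where $\vp\cdot\nabla=\vp^c\nabla_c$. The second relation follows from the Bianchi identity, in the form $2\nabla_{[a}\cR_{b]e}{}^{cd}=-\nabla_e\cR_{ab}{}^{cd}$.

Under a variation of $\vp$, we have $\delta B=\Delta\delta\vp$ and $\delta X=2\vp\cdot\nabla\delta\vp$. The derivatives in $\delta N$ are antisymmetrized. The equation for $\vp$ is therefore
\be
\mathcal E_\vp\sim\big\langle\Delta\ell_B-2\vp\cdot\nabla\ell_X\big\rangle\sim-\big\langle(\ell_{BB}+2\ell_{X\bR})\;\vp\cdot\nabla\bR\big\rangle \ .
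\ee
Under $\delta g_{ab}=h_{ab}$, the terms containing derivatives of $h$ are
\be
\delta\bR=-\tfrac12\Delta h \ , \qquad \delta B_a{}^b=\tfrac12\vp\cdot\nabla h_a{}^b-\tfrac12\vp^c\big(\nabla_ah^b{}_c+\nabla^bh_{ac}\big) \ .
\ee
The last two derivatives are antisymmetrized and can be ignored. After integration by parts, the variation of the Lagrangian is
\be
-\tfrac12\big\langle h\,(\Delta\ell_\bR+\vp\cdot\nabla\ell_B)\big\rangle\sim-\tfrac12\big\langle h\,(\ell_{BB}+2\ell_{X\bR})\;\vp\cdot\nabla B\big\rangle \ ,
\ee
where the terms in $\vp\cdot\nabla\bR$ have cancelled by \eqref{Delta}. Both equations are thus of second order if $\ell_{BB}+2\ell_{X\bR}=0$. This condition holds trivially for the first four terms of \eqref{horn}.

If $\ell$ is expressed through $A=-B+N-\frac12Xg$, the condition becomes
\be
\ell_{AA}+2\ell_{X\bR}-g\,\ell_{A\bR}=0 \ ,
\ee
where the $X$ derivative is now taken at fixed $A$. For the two brackets in \eqref{H45}, the three terms are, respectively,
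\begin{align}
&6Ag+\big(-6Ag-3Xg^2\big)+3Xg^2=0 \ , \nn\\
&\big(12A^2-12X\bR\big)+\big(-12A^2-12XAg-3X^2g^2+12X\bR\big)+\big(12XAg+3X^2g^2\big)=0 \ .
\end{align}
Hence $\cL_4^H$ and $\cL_5^H$ have second order field equations.

\end{document}
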